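\documentclass[11pt, notitlepage]{article}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage{parskip}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vth}{\vartheta}
\newcommand{\na}{\nabla}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}
\newenvironment{proof}{\textbf{Proof.}}{\QED}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

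\begin{document}
\title{Failure of stabilization for degenerate $(p,q)$ parabolic equations with analytic nonlinearity: homogeneous and singular problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article shows that Simon's convergence theorem is false for degenerate diffusion of $p$-Laplace type. We consider the problem
\begin{equation*}
(P_t)\; \left\{\begin{array}{rl}
u_t-\De_p u-\De_q u&=\vth\, u^{-\de}+f(x,u),\ u>0\ \text{ in }\Om\times(0,\infty),\\
u&=0\ \text{ on }\pa\Om\times(0,\infty),\\
u(x,0)&=u_0(x)\ \text{ in }\Om,
\end{array}\right.
\end{equation*}
and its nonsingular counterpart, with exponents larger than $2$. For every $p>2$ and $N\ge3$, we construct a smooth bounded domain in $\mb R^N$ on which the Dirichlet problem for $u_t=\De_pu+u(1-u)(u-\mu)$, with $\mu$ slightly below $1/2$, has a solution $0\le u\le1$ that does not converge as $t\to\infty$. Its $\omega$-limit set is a circle of steady states. The same holds for the $(p,q)$-Laplacian. For $(P_t)$ with $\vth>0$ and $\de<2+1/(p-1)$, we obtain such a solution on every bounded $C^2$ domain in every dimension $N\ge2$, with $f$ a polynomial in $u$ having smooth coefficients. As a consequence, the \L ojasiewicz--Simon inequality fails for the $p$-Laplacian, even when the energy is a polynomial.
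\medskip

\noindent\textbf{Key words:} $(p,q)$-parabolic equations, $p$-Laplacian, singular nonlinearity, stabilization, \L ojasiewicz--Simon inequality, flat core.
\medskip

\noindent\textit{2020 Mathematics Subject Classification:} 35K92, 35B40, 35K59, 35J92
\end{abstract}

\section{Introduction}
Let $\Om\subset\mb R^N$ $(N\ge2)$ be a bounded domain with $C^2$ boundary, and write $\De_pu=\na\cdot(|\na u|^{p-2}\na u)$. We study the long time behaviour of bounded solutions of the singular problem
\begin{equation*}
(P_t)\; \left\{\begin{array}{rl}
u_t-\De_p u-\De_q u&=\vth\, u^{-\de}+f(x,u),\ u>0\ \text{ in }\Om\times(0,\infty),\\
u&=0\ \text{ on }\pa\Om\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{array}\right.
\end{equation*}
where $\vth,\de>0$, and of the spatially homogeneous bistable problem
\begin{equation*}
(H_t)\; \left\{\begin{array}{rl}
u_t-\De_p u-\De_q u&=u(1-u)(u-\mu),\ u\ge0\ \text{ in }\Om\times(0,\infty),\\
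u&=0\ \text{ on }\pa\Om\times(0,\infty),\qquad u(\cdot,0)=u_0.
\end{array}\right.
\end{equation*}
Both are reaction-diffusion models in which the diffusivity depends on the gradient. Both are also gradient flows, so the limit points of a trajectory are steady states. The stabilization problem asks whether the trajectory selects a single one of them.

For $(P_t)$, Giacomoni, Kumar and Sreenadh \cite{GKS} proved stabilization in the subhomogeneous case, where $f(x,s)/s^{q-1}$ is nonincreasing. This extends the result of Badra, Bal and Giacomoni \cite{BBG} for the $p$-Laplacian. In that case the steady state is unique. When there are many steady states, the question is well understood for the Laplacian. Bounded solutions converge in one dimension, by Zelenyak \cite{Ze} and Matano \cite{Ma}. In higher dimensions Pol\'a\v cik and Rybakowski \cite{PR} and Pol\'a\v cik and Simondon \cite{PS} found nonconvergent solutions for nonlinearities that are not analytic in $u$. On the other hand, Simon's theorem \cite{Si}, in the form given by Jendoubi \cite{Je}, says that every bounded solution of $u_t=\De u+f(x,u)$ on a smooth bounded domain converges if $f$ is analytic in $u$, uniformly in $x$. Neither the boundary nor the dependence on $x$ has to be analytic. The proof uses the \L ojasiewicz--Simon inequality; see the book of Haraux and Jendoubi \cite{HJ}.

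Simon's method has been extended in several directions. Tak\'a\v c \cite{Ta} and Feireisl and Simondon \cite{FS} treated positive solutions of equations which lose analyticity at $u=0$. Chill and Fiorenza \cite{CF} developed the method for quasilinear equations whose energy satisfies the inequality. For a degenerate equation in nondivergence form, Winkler \cite{Wi} constructed oscillating solutions. To the best of our knowledge, it was not known whether Simon's theorem holds for the $p$-Laplacian or the $(p,q)$-Laplacian.

In this paper we answer this question in the negative whenever $2<q\le p$. No special nonlinearity is needed: the standard cubic in $(H_t)$ already gives a nonconvergent solution, on a small smooth perturbation of a convex domain. For $(P_t)$ we obtain one on every domain.

The mechanism is specific to degenerate diffusion. For $q>2$, a bistable equation has a radial steady state $U$ with compact support, which we call a droplet. Every translate $U(\cdot-a)$ that fits in the domain is a steady state. A slight dent in the boundary, or a weak potential, adds an energy which depends on $a$ in a nonanalytic way. We shape this energy into a spiral valley, as in the finite dimensional example of Palis and de Melo \cite{PM}, which also underlies \cite{PR,PS}.

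Those two papers use centre manifolds. That tool is not available here, because the linearized operator loses ellipticity on an open set. We replace it by a nonlinear coercivity estimate at the droplet (Proposition \ref{coer}), a shooting argument for the single unstable direction, and a comparison of energy and dissipation which forces the droplet to follow the valley (Theorem \ref{abs}). The coercivity estimate is in the spirit of the nonlinear spectral gap of Figalli and Zhang \cite{FZ}. The use of energy and dissipation near a slow manifold goes back to Otto and Reznikoff \cite{OR}, and local barriers for flat cores are classical, see D\'iaz \cite{Di}.

\section{Main results}
Throughout the paper $N\ge2$ and $2<q\le p<\infty$. We write $Q_T=\Om\times(0,T)$ and denote the $L^2$ norm by $\|\cdot\|$. We identify $\mb R^2$ with $\mb R^2\times\{0\}\subset\mb R^N$ and put $\bar x=(x_1,x_2)$. For $\xi\in\mb R^N$, $y\ge0$ and $s\in[0,1]$, set
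\begin{gather*}
\mc A(\xi)=(|\xi|^{p-2}+|\xi|^{q-2})\xi,\qquad A(y)=y^{p-1}+y^{q-1},\qquad H(y)=\frac{p-1}{p}y^p+\frac{q-1}{q}y^q,\\
\beta(s)=s(1-s),\qquad m=\frac q{q-2}.
\end{gather*}
We use the notion of solution from \cite{GKS}.

\begin{Definition}
Let $\mc V(Q_T)=\{u\in L^\infty(Q_T)\cap L^\infty(0,T;W^{1,p}_0(\Om)):u_t\in L^2(Q_T)\}$. A global weak solution of $(P_t)$ or $(H_t)$ is a function $u$ which, for every $T>0$, belongs to $\mc V(Q_T)$, takes the initial value $u_0$ and satisfies the equation weakly against all test functions in $\mc V(Q_T)$. For $(P_t)$ we also require $u$ to be locally bounded away from zero. The $\omega$-limit set $\omega(u)$ is the set of limit points of $u(t)$ in $L^2(\Om)$ as $t\to\infty$.
\end{Definition}

\begin{Definition}
Let $d=\dist(\cdot,\pa\Om)$. The conical shell $\mc C_\de$ consists of the functions lying between two positive multiples of $d$ if $\de<1$, of $d\log^{1/p}(k/d)$ with $k$ large if $\de=1$, and of $d^{p/(p-1+\de)}$ if $\de>1$.
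\end{Definition}

We begin with the stationary problem
\[(S)\qquad -\De_pU-\De_qU=g(U)\quad\text{in }\mb R^N,\]
for a nearly balanced bistable nonlinearity:
\begin{enumerate}
\item[$(g)$] $g(s)=\La s(1-s)(s-\frac12+\ga)+g_0(s)$ on $[0,2]$, where $\La\ge1$, $0<\ga\le\ga_0$, $g_0\in C^\infty([0,2])$, $g_0(0)=g_0(1)=0$ and $|g_0'|\le\La\ga/10$.
\end{enumerate}
Here $\ga_0\in(0,1/20)$ is a small constant depending only on $N,p,q$. It is fixed in Section 3.

\begin{Theorem}\label{drop}
Assume $(g)$. Then $(S)$ has a radial weak solution $U\in C^1(\mb R^N)$ such that, for some $0<R_0<R$, we have $U=1$ in $B_{R_0}$, $U=0$ outside $B_R$, and $U$ is smooth with $U'<0$ in $S=\{R_0<|x|<R\}$. Moreover, with $C=C(N,p,q)$,
\begin{equation}\label{dropest}
R\le\frac{C}{\ga\La^{1/p}},\qquad R-R_0\le C\ga R_0,\qquad \frac\La8\beta(U)^2\le H(|U'|)\le\frac\La2\beta(U)^2.
\end{equation}
\end{Theorem}

We call $U$ a droplet, and we write
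\[U_a=U(\cdot-a),\qquad \Gamma=\{U_a: a\in\mb R^2,\ |a|=R/2\}.\]
Our first main result concerns the homogeneous problem.

\begin{Theorem}\label{thmH}
Let $N\ge3$, $2<q\le p$ and $\frac12-\ga_0\le\mu<\frac12$. Let $U$ be a droplet for $g(s)=s(1-s)(s-\mu)$. There exist a bounded $C^\infty$ domain $\Om$ and a global weak solution $0\le u\le1$ of $(H_t)$ such that
\[\omega(u)=\Gamma\qquad\text{and}\qquad\dist_{W^{1,p}}(u(t),\Gamma)\to0\quad\text{as }t\to\infty.\]
In particular, $u(t)$ has no limit. The domain can be taken arbitrarily close in $C^\infty$ to a fixed smooth convex domain.
\end{Theorem}

\begin{Corollary}\label{corLS}
Let $E$ be the energy of $(H_t)$ on this domain and let $\phi\in\Gamma$. There are no $\al\in(0,1)$ and $C>0$ such that $|E(z)-E(\phi)|^\al\le C\|E'(z)\|$ for all $z$ in a $W^{1,p}_0(\Om)$-neighbourhood of $\phi$ with $E'(z)\in L^2(\Om)$.
\end{Corollary}

\begin{Remark}
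Taking $q=p$ and dilating the domain gives both statements for $u_t=\De_pu+u(1-u)(u-\mu)$, for every $p>2$. For $p=4$ the energy is a polynomial of degree four on $W^{1,4}_0(\Om)$. For $p=2$ every bounded solution converges, by Simon's theorem.
\end{Remark}

For the singular problem the domain is arbitrary and $N=2$ is included.

\begin{Theorem}\label{thmP}
Let $N\ge2$, $2<q<p$, $\vth>0$ and $0<\de<2+1/(p-1)$. Let $\Om$ be any bounded $C^2$ domain, with $0\in\Om$. There exist a quartic polynomial $P$, bounded below, and $V\in C_c^\infty(\Om)$ such that $(P_t)$ with
\[f(x,u)=P(u)-V(x)(u-1)\]
has a bounded global weak solution $u$, with $u(t)\in\mc C_\de$ uniformly for $t\ge0$, for which
\[\omega(u)=w+\Gamma\qquad\text{and}\qquad\dist_{W^{1,p}}(u(t),w+\Gamma)\to0\quad\text{as }t\to\infty.\]
Here $w$ is a steady state and $\Gamma$ is a circle of droplets supported in $\{w=1\}$. With $P$ fixed, $V$ can be taken arbitrarily small in $C^\infty$.
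\end{Theorem}

\begin{Remark}
This $f$ satisfies the standing assumptions of \cite{GKS}. Hence subhomogeneity cannot be replaced by analyticity in $u$ in the stabilization theorem of that paper, even for bounded solutions. We do not treat the range $q\le2$, the case $N=2$ of Theorem \ref{thmH}, or problems in which the boundary and the dependence on $x$ are both analytic.
\end{Remark}

\section{Existence and nondegeneracy results for the stationary problem}
In this section we construct the droplet. We then show that, apart from translations and one unstable direction, the energy is coercive near it. We write $X\asymp Y$ if $X/Y$ lies between two positive constants.

\textbf{Proof of Theorem \ref{drop}}: Constants in this proof depend only on $N,p,q$. We take $s=U$ as the independent variable, and $y=-U'$ and $Y=H(y)$ as unknowns. Since $H'(y)=yA'(y)$, the radial form of $(S)$ is
\begin{equation}\label{ode}
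\frac{dY}{ds}=\frac{N-1}{r}A(y)-g(s),\qquad\frac{dr}{ds}=-\frac1y.
\end{equation}
By $(g)$, we have $g=-\La(\beta^2/4)'+g_1$ on $[0,1]$, where $\frac12\La\ga\beta\le g_1\le2\La\ga\beta$. Let
\[\mc K=\{Y\in C([0,1]):\La\beta^2/8\le Y\le\La\beta^2/2\}.\]
For $Y\in\mc K$ and $y=H^{-1}(Y)$, the conditions $\La\ge1$ and $2<q\le p$ give
\[A(y)\le C\La^{1-1/p}\beta,\qquad\int_0^1A(y)\,ds\ge c\La^{1-1/p},\qquad\frac1y\le C\La^{-1/p}\beta^{-2/q}.\]
In particular $\int_0^1ds/y\le C\La^{-1/p}$. Put $r(s)=R_0+\int_s^1ds'/y$, and determine $R_0>0$ by
\[\int_0^1\frac{N-1}{r}A(y)\,ds=\int_0^1g_1\,ds.\]
The left side is strictly decreasing in $R_0$. It lies between $c\La^{1-1/p}/(R_0+C\La^{-1/p})$ and $C\La^{1-1/p}/R_0$. So for small $\ga_0$ there is exactly one solution, and $R_0\asymp\La^{-1/p}/\ga$. Define
\[\mc TY(s)=\frac\La4\beta(s)^2+\int_0^s\Big(\frac{N-1}{r}A(y)-g_1\Big)ds'.\]
The integrand has mean zero and is bounded in absolute value by $C\La\ga\beta$. Integrating from the nearer endpoint gives $|\mc TY-\La\beta^2/4|\le C\La\ga\beta^2$. Thus $\mc T\mc K\subset\mc K$ for small $\ga_0$. The map $\mc T$ is continuous by dominated convergence, and its image is equi-Lipschitz. By Schauder's theorem it has a fixed point. This solves \eqref{ode} and is therefore smooth in $(0,1)$.

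Let $R=r(0)$, and let $U$ be the inverse function of $r$, extended by $1$ and $0$. Since $y$ vanishes at both endpoints and $g(0)=g(1)=0$, $U$ is a $C^1$ weak solution of $(S)$. The bounds \eqref{dropest} follow from the construction.\QED

We extend $g$ affinely outside $[0,2]$ as a $C^1$ function. Then $g'$ is bounded, and $(g)$ gives
\begin{equation}\label{gneg}
g'(s)\le-\tfrac1{10}\qquad\text{for }s\notin(\tfrac1{10},\tfrac9{10}).
\end{equation}
From now on constants may depend on $g$ and $U$, unless stated otherwise. We regard $y=-U'$ as a function of $r=|x|$. By \eqref{dropest} we have $y\asymp\beta(U)^{2/q}$. Integrating $dr/ds=-1/y$, we obtain
\begin{equation}\label{edge}
\beta(U)\asymp\dist(x,\pa S)^m,\qquad|D\mc A(\na U)|\asymp y^{q-2}\asymp\dist(x,\pa S)^2\qquad\text{in }S.
\end{equation}
Since $(m-1)(q-1)=m+1$, a direct computation gives the following barrier.

\begin{Lemma}\label{bar}
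Let $\Psi=\al|x-x_0|^m$ with $\al>0$. In any ball $B_{R_1}(x_0)$,
\[\De_p\Psi+\De_q\Psi\le C(N,p,q,R_1)(\al^{p-2}+\al^{q-2})\Psi.\]
In particular, by \eqref{gneg}, there is $\al_0>0$ such that for $\al=\al_0$ we have $\Psi\le\frac1{10}$ and $\De_p\Psi+\De_q\Psi+g(\Psi)+\frac1{20}\Psi\le0$ in $B_R(x_0)$.
\end{Lemma}

Next we study the second variation. Let $M=D\mc A(\na U)$ and
\[Q(\zeta,\zeta')=\int_S\big(M\na\zeta\cdot\na\zeta'-g'(U)\zeta\zeta'\big)dx,\qquad Q(\zeta)=Q(\zeta,\zeta).\]
This form is defined on $\mc H=\{\zeta\in L^2(S)\cap H^1_{loc}(S):\int_SM\na\zeta\cdot\na\zeta<\infty\}$. The space $C_c^\infty(S)$ is dense in $\mc H$. Indeed, by \eqref{edge}, the gradient of a standard cutoff near $\pa S$ contributes at most $C\int\zeta^2$ over a shrinking collar.

\begin{Lemma}\label{lin}
If $\ga_0$ is small enough, there is a radial $\chi\in C_c^\infty(S)$ with $Q(\chi)<0$ and the following property. If $\zeta\in\mc H$, $Q(\zeta,\chi)=0$ and $Q(\zeta)\le0$, then $\zeta=\xi\cdot\na U$ for some $\xi\in\mb R^N$.
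\end{Lemma}
\begin{proof}
The matrix $M$ has eigenvalue $A'(y)$ in the radial direction and $A(y)/y$ in the tangential directions. The equation for $U$ reads $(A(y))'+\frac{N-1}rA(y)=g(U)$. It gives $|A'(y)y'|\le C\beta(U)$, so $A'(y)y'^2$ is bounded and $y\in\mc H$. Differentiating the equation,
\[-r^{1-N}\big(r^{N-1}A'(y)y'\big)'-g'(U)y=-\frac{N-1}{r^2}A(y).\]
Write $\zeta=y\psi$ and $\sigma=x/|x|$. Integration by parts gives
\begin{equation}\label{gs}
Q(\zeta)=\int_S\Big(y^2A'(y)\psi_r^2+\frac{yA(y)}{r^2}\big(|\na_\sigma\psi|^2-(N-1)\psi^2\big)\Big)dx
\end{equation}
for $\zeta\in C_c^\infty(S)$, and by density for all $\zeta\in\mc H$. Split $\zeta=\zeta_0+\zeta_1$, where $\zeta_0$ is the spherical mean. The two parts are $Q$-orthogonal. By Poincar\'e's inequality on the sphere, $Q(\zeta_1)\ge0$, with equality only if $\zeta_1=\xi\cdot\na U$ for a constant vector $\xi$.

Now let $\zeta=y\psi$ be radial and suppose $\psi(r_*)=0$, where $U(r_*)=1/2$. The function $\beta(U)$ decreases as $r$ moves away from $r_*$. Hence the Cauchy--Schwarz inequality gives
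\[\int_{R_0}^R\beta(U)^2\psi^2\,dr\le(R-R_0)^2\int_{R_0}^R\beta(U)^2\psi_r^2\,dr.\]
Both $y^2A'(y)$ and $yA(y)$ are comparable to $\La\beta(U)^2$, with constants depending only on $p,q$. By \eqref{dropest} and \eqref{gs},
\[Q(\zeta)\ge(c-C\ga^2)\La R^{N-1}\int_{R_0}^R\beta(U)^2\psi_r^2\,dr,\]
where $c,C$ depend only on $N,p,q$. We fix $\ga_0$ so that also $C\ga_0^2<c$. Then $Q$ is positive definite on a hyperplane of the radial functions.

By \eqref{gs} we have $Q(y)<0$, so there is a radial $\chi\in C_c^\infty(S)$ with $Q(\chi)<0$. Let $\zeta$ be as in the statement. Then $Q(\zeta_0,\chi)=0$ and $Q(\zeta_0)\le0$. If $\zeta_0\ne0$, then $Q\le0$ on the two dimensional span of $\zeta_0$ and $\chi$, which meets the hyperplane nontrivially. This is impossible. Thus $\zeta_0=0$ and $Q(\zeta_1)=0$.
\end{proof}

It is convenient to work on the torus $\mb T=\mb R^N/(10R\,\mb Z)^N$, identified with the cube $(-5R,5R]^N$. With $G(s)=\int_0^sg$, define
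\begin{gather*}
E_0(z)=\int_{\mb T}\Big(\frac{|\na z|^p}p+\frac{|\na z|^q}q-G(z)\Big),\qquad
\mc B(v,\phi)=\int_{\mb T}\big(\mc A(\na U+\na v)\cdot\na\phi-g(U+v)\phi\big),\\
\ell(v)=\int_Sv\,\big(-\na\cdot(M\na\chi)-g'(U)\chi\big).
\end{gather*}
Thus $\ell$ is continuous on $L^2$ and equals $Q(\cdot,\chi)$ on $\mc H$. Since $p>2$ and $g$ is Lipschitz,
\begin{equation}\label{semi}
c\|\na v\|_{L^p}^p-C\|v\|^2\le E_0(U+v)-E_0(U)\le\mc B(v,v)+C\|v\|^2.
\end{equation}
Fix a smooth, radially nonincreasing, nonconstant function $\varphi$ with $\supp\na\varphi\subset S$. The matrix $\big(\int\pa_iU\,\pa_j\varphi\big)_{ij}$ is a positive multiple of the identity.

\begin{Proposition}\label{coer}
Set $J_1(v)=\mc B(v,v)$, $J_2(v)=2(E_0(U+v)-E_0(U))$, $L_1(v)=\mc B(v,\chi)$ and $L_2(v)=\ell(v)$. There are $c,C>0$ such that
\[c\|v\|^2\le J_i(v)+CL_j(v)^2,\qquad i,j\in\{1,2\},\]
for all $v\in W^{1,p}(\mb T)$ with $\|v\|\le c$ and $\int v\na\varphi=0$.
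\end{Proposition}
\begin{proof}
Suppose this fails for some $i,j$. Since $J_i(v)\ge-C\|v\|^2$, there are $v_k\ne0$ with
\[\|v_k\|\to0,\qquad\int v_k\na\varphi=0,\qquad J_i(v_k)\le o(\|v_k\|^2),\qquad L_j(v_k)=o(\|v_k\|).\]
Let $\zeta_k=v_k/\|v_k\|$. With $\pi_1(t)=1$ and $\pi_2(t)=2(1-t)$, put
\[M_k^l=\int_0^1D\mc A(\na U+t\na v_k)\pi_l(t)\,dt,\qquad c_k^l=-\int_0^1g'(U+tv_k)\pi_l(t)\,dt,\qquad l=1,2.\]
Since $U$ solves $(S)$, Taylor's formula gives
\begin{equation}\label{tay}
\int_{\mb T}\big(M_k^i\na\zeta_k\cdot\na\zeta_k+c_k^i\zeta_k^2\big)\le o(1).
\end{equation}

\textit{Step (i): Compactness.} The functions $c_k^l$ are uniformly bounded. Both matrices $M_k^l$ are comparable to $(\la_k^{p-2}+\la_k^{q-2})I$, where $\la_k=|\na U|+|\na v_k|$. So \eqref{tay} shows that $(M_k^l)^{1/2}\na\zeta_k$ is bounded in $L^2(\mb T)$, that $\zeta_k$ is bounded in $H^1_{loc}(S)$, and that $\|v_k\|_{W^{1,p}}^p\le C\|v_k\|^2\to0$. Along a subsequence, $v_k\to0$ a.e., and $\zeta_k\to\zeta$ weakly in $L^2(\mb T)$, weakly in $H^1_{loc}(S)$ and strongly in $L^2_{loc}(S)$. Moreover $c_k^l\to-g'(U)$ a.e., and $(M_k^l)^{1/2}\to M^{1/2}$ in $L^2$. Consequently,
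\begin{equation}\label{weak}
(M_k^l)^{1/2}\na\zeta_k\rightharpoonup M^{1/2}\na\zeta\quad\text{in }L^2(S),\qquad l=1,2.
\end{equation}
In particular $\zeta|_S\in\mc H$.

\textit{Step (ii): The limit is not zero.} Let $S'=\{\frac1{20}\le U\le\frac{19}{20}\}$, a compact subset of $S$, and let $Z_k=\{|v_k|>\frac1{20}\}$. By the Gagliardo--Nirenberg inequality,
\[\int_{Z_k}v_k^2\le C\int_{\mb T}|v_k|^{p+2p/N}\le C\|v_k\|_{W^{1,p}}^p\|v_k\|^{2p/N}=o(\|v_k\|^2).\]
Outside $S'\cup Z_k$ we have $c_k^i\ge\frac1{10}$, by \eqref{gneg}. Hence \eqref{tay} gives $1=\|\zeta_k\|^2\le C\int_{S'}\zeta_k^2+o(1)$, and $\zeta\not\equiv0$ on $S'$.

\textit{Step (iii): Conclusion.} We pass to the limit in \eqref{tay}. For the gradient term we use \eqref{weak}. For the other term we use strong convergence on $S'$, Step (ii) on $Z_k$, and weak lower semicontinuity on the remaining set, where $c_k^i>0$. This gives $Q(\zeta)\le0$. By \eqref{weak},
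\[\frac{L_1(v_k)}{\|v_k\|}=\int\big(M_k^1\na\zeta_k\cdot\na\chi+c_k^1\zeta_k\chi\big)\to Q(\zeta,\chi),\]
and $L_2(v_k)/\|v_k\|$ has the same limit. Hence $Q(\zeta,\chi)=0$, and Lemma \ref{lin} gives $\zeta=\xi\cdot\na U$ in $S$. Finally $\int\zeta\na\varphi=0$ forces $\xi=0$, contrary to Step (ii).
\end{proof}

\section{Nonconvergent solutions of $(G_t)$}
In this section we prove a criterion for nonconvergence which covers both main theorems. Let $\mc G$ be either $\mb T$ or a smooth subdomain of $\mb T$, and let $V\in C^\infty(\mb T)$ with $|V|\le\frac1{20}$. We consider
\[(G_t)\qquad z_t-\De_pz-\De_qz=g(z)-V(x)z\ \text{ in }\mc G\times(0,\infty),\qquad z(t)\in W^{1,p}_0(\mc G),\]
where $W^{1,p}_0(\mb T)=W^{1,p}(\mb T)$. Functions on $\mc G$ are extended by zero. We assume that $\mc G$, $V$ and all functions $z$ below are even in each of $x_3,\dots,x_N$. This symmetry is preserved by the flow. Set
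\[\mc E(z)=E_0(z)-E_0(U)+\frac12\int Vz^2,\qquad D(z)=\|\De_pz+\De_qz+g(z)-Vz\|_{L^2(\mc G)}\in[0,\infty],\]
with $\mc E=+\infty$ outside $W^{1,p}_0(\mc G)$. A steady state is a function of finite energy with $D(z)=0$.

The functional $\mc E$ is bounded below, and its sublevel sets are bounded in $W^{1,p}$. After adding a multiple of $\|z\|^2$, it is convex and lower semicontinuous on $L^2(\mc G)$. We use the following standard facts about its gradient flow $(G_t)$; see \cite[Chapter III]{Br}. Each $z_0\in W^{1,p}_0(\mc G)$ gives a unique global solution. This solution depends continuously on $z_0$ in $L^2$, locally uniformly in time. The energy is absolutely continuous along it, and
\begin{equation}\label{diss}
\frac d{dt}\mc E(z(t))=-\|z_t\|^2=-D(z(t))^2\qquad\text{for a.e. }t.
\end{equation}
For fixed $t>0$, $D(z(t))$ is bounded in terms of $t$ and $\mc E(z_0)$. By the subgradient inequality, $\mc E(z(t))$ is therefore continuous in $z_0$ on sublevel sets of $\mc E$. Every $L^2$ limit point of a trajectory is a steady state. Since $g$ is Lipschitz, the weak comparison principle holds.

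\textbf{The position of the droplet.} Let $\mc M=\{U_a:a\in\mb R^2\}$, a compact subset of $L^2(\mb T)$. We apply the implicit function theorem to the equation $\int z\,\na\varphi(\cdot-a)=0$; its last $N-2$ components hold by symmetry. This gives $\rho_0>0$ and a $C^1$ map $z\mapsto a=a(z)$ on $\{\dist(z,\mc M)<2\rho_0\}$, with bounded derivative, such that $v=z-U_a$ satisfies
\[\int v\,\na\varphi(\cdot-a)=0,\qquad\dist(z,\mc M)\le\|v\|\le C\dist(z,\mc M).\]
Here distances are in $L^2$. We keep the symbols $\mc B,\chi,\ell$ for their translates to the point $a$. We take $\rho_0$ so small that Proposition \ref{coer} applies to $v$.

\textbf{The spiral.} Let $b=R/2$, $\eta=1/20$ and $K=8\pi/\eta$. Fix a smooth $1$-periodic function $\kappa$ with $0\le\kappa\le1$ and $|\kappa'|\le10$, such that $\kappa=1$ on $[\frac13,\frac23]$ and $\kappa=0$ on $[-\frac16,\frac16]$. For $a\in\mb R^2$ with $|a|>b$ and polar angle $\theta$, put
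\[\tau=-\log\Big(\frac{|a|}b-1\Big),\qquad\Theta(a)=\tau+\eta\,\kappa(\tau)\cos(\theta+K\tau),\qquad X=\pa_\tau-K\pa_\theta.\]
Set $\Theta=+\infty$ for $|a|\le b$. For $b<|a|\le R$, that is, for $\tau\ge0$, we have
\begin{equation}\label{theta}
X\Theta\ge\tfrac12,\qquad|X|\le C,\qquad|\na\Theta|\ge c,\qquad|\na^k\Theta|\le C_ke^{k\tau}\quad(k\ge1).
\end{equation}
If $s$ is within $\frac16$ of an integer, then $\{\Theta\ge s\}$ is the closed disc of radius $b(1+e^{-s})$.

\begin{Lemma}\label{spiral}
Let $n\ge0$ be an integer. Let $a(t)$ be a continuous path in the ring $\{n\le\Theta\le n+1\}$ going from $\{\Theta=n\}$ to $\{\Theta=n+1\}$. If the path misses some ray from the origin, then there are $t_1<t_2$ with
\begin{equation}\label{return}
n+\tfrac14\le\Theta(a(t_2))\le\Theta(a(t_1))-\eta,\qquad\Theta(a(t_1))\le n+\tfrac34.
\end{equation}
\end{Lemma}
\begin{proof}
Take a subpath on which $\tau$ goes from $n+\frac13$ to $n+\frac13+\eta$ and stays between these values. Along it $\kappa=1$, and a continuous branch of $\theta$ varies by less than $2\pi$. So $\theta+K\tau$ gains more than $6\pi$. Hence its cosine equals $1$ at some $t_1$ and $-1$ at some $t_2>t_1$. These times satisfy \eqref{return}.
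\end{proof}

For $\rho\in(0,\rho_0]$ and an integer $n_0\ge3$, define the open set
\[\mc O=\{z:\dist(z,\mc M)<\rho,\ \Theta(a(z))>n_0\}.\]
We make the following assumptions, in which $C_0\ge1$ is a constant and $\ul W,\ov W$ are nonnegative functions on the disc $\{\Theta>n_0\}$.
\begin{enumerate}
\item[(A1)] $|V|\le e^{-3n_0}$, and $U_a\le e^{-3n_0}$ outside $\mc G$ whenever $\Theta(a)>n_0$.
\item[(A2)] If $z\in\mc O$, $\mc E(z)\le1$ and $D=D(z)<\infty$, then
\[\ul W(a)+C_0^{-1}\|v\|^2-C_0D^2\le\mc E(z)\le\ov W(a)+C_0D^2.\]
\item[(A3)] If $z\in\mc O$ and $\ell(v)=0$, then $\mc E(z)\ge0$.
\item[(A4)] $\ov W\le e^{-3\Theta}$. Moreover $5\ov W(a)\le\ul W(a')$ whenever $\Theta(a),\Theta(a')\in[n+\frac14,n+\frac34]$ for an integer $n\ge n_0$ and $\Theta(a')\le\Theta(a)-\eta/3$.
\item[(A5)] There is no steady state $z\in\mc O$ with $\mc E(z)\le1$ and $|a(z)|>b$.
\end{enumerate}

\begin{Theorem}\label{abs}
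Given $C_0$ and $\rho$, there is $n_*$, independent of $\mc G$ and $V$, with the following property. If $n_0\ge n_*$ and (A1)--(A5) hold, then $(G_t)$ has a solution with $z(t)\in\mc O$ for all $t\ge0$, such that
\[\omega(z)=\Gamma,\qquad\mc E(z(t))\downarrow0,\qquad\dist_{W^{1,p}}(z(t),\Gamma)\to0.\]
Its initial value satisfies $0\le z(0)\le1$, $\supp z(0)\subset B_{2R}$ and $\|z(0)-U_{a_0}\|_{L^\infty}\le\rho$ for some $|a_0|<R$.
\end{Theorem}
\begin{proof}
Constants in this proof do not depend on $n_0$, $\mc G$ or $V$, and $n_0$ is taken large.

\textit{Step (i): Shooting.} Fix $a_0$ with $\Theta(a_0)=n_0+1$. Since $Q(\chi)<0$, for small $s_0>0$ we have $E_0(U+s\chi)\le E_0(U)-cs^2$ when $|s|\le s_0$. Put
\[z_0^s=(U_{a_0}-e^{-3n_0})_++s\chi(\cdot-a_0),\qquad|s|\le s_0.\]
Choose $s_0$ small and then $n_0$ large. Then $0\le z_0^s\le1$, and $z_0^s$ is within $\rho/4$ of $U_{a_0}$ in both $L^2$ and $L^\infty$. By (A1), $z_0^s\in W^{1,p}_0(\mc G)$. By radial symmetry, $a(z_0^s)=a_0$. The truncation does not increase the gradient terms of the energy, so for some $C_2\ge2$,
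\[\mc E(z_0^s)\le C_2e^{-3n_0}-cs^2,\qquad\ell(z_0^s-U_{a_0})=sQ(\chi)+O(e^{-3n_0}).\]
Let $z^s$ be the solution starting at $z_0^s$. Let $I_\pm$ be the set of $s\in[-s_0,s_0]$ for which there is $t>0$ with
\[z^s([0,t])\subset\mc O,\qquad\mc E(z^s(t))<0,\qquad\pm\ell(v(t))>0.\]
These sets are relatively open by continuous dependence. They are disjoint, because by (A3) and \eqref{diss} the quantity $\ell(v)$ cannot vanish in $\mc O$ once the energy is negative. Also $\mp s_0\in I_\pm$. Hence some $s$ belongs to neither set.

Let $z=z^s$, and let $[0,T)$ be the maximal interval on which $z(t)\in\mc O$. We write $\mc E(t)$, $D(t)$, $a(t)$, $\Theta(t)$ for the values along $z$. By (A3) and the choice of $s$,
\[0\le\mc E(t)\le C_2e^{-3n_0}\le1\qquad\text{on }[0,T).\]

\textit{Step (ii): Slow times.} Call $t<T$ slow if $2C_0D(t)^2<\mc E(t)$. At a slow time, (A2) gives
\begin{equation}\label{slow}
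\tfrac23\big(\ul W(a)+C_0^{-1}\|v\|^2\big)\le\mc E\le2\ov W(a),\qquad\mc E>0.
\end{equation}
Suppose $[t_1,t_2]$ contains no slow time. By \eqref{diss}, $D\le-\sqrt{8C_0}\,(\sqrt{\mc E})'$ a.e. where $\mc E>0$, and $D=0$ a.e. where $\mc E=0$. So $\int_{t_1}^{t_2}\|z_t\|\,dt\le\sqrt{8C_0\mc E(t_1)}$. Since $|a'|\le C\|z_t\|$, we conclude that $[t_1,t_2]$ contains a slow time whenever
\begin{equation}\label{rule}
\|z(t_2)-z(t_1)\|+|a(t_2)-a(t_1)|>C_1\sqrt{\mc E(t_1)}.
\end{equation}
By \eqref{theta}, two points of the ring $\{n\le\Theta\le n+1\}$ at which $\Theta$ differs by at least $\eta/3$ are at distance at least $ce^{-n}$. For large $n$ this exceeds $C_1(C_2e^{-3(n-1)})^{1/2}$. Hence, for every integer $n\ge n_0$:
\begin{enumerate}
\item[$(*)$] if $\mc E(t_1)\le C_2e^{-3(n-1)}$, and $\Theta(t_1),\Theta(t_2)\in[n,n+1]$ differ by at least $\eta/3$, then $[t_1,t_2]$ contains a slow time.
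\end{enumerate}

\textit{Step (iii): Decay of the energy.} For $n\ge n_0+1$, let $T_n$ be the first time at which $\Theta=n$, if there is one. We claim that $\mc E(T_n)\le C_2e^{-3(n-1)}$. This holds for $T_{n_0+1}=0$. Assume it for $n$ and suppose that $T_{n+1}$ exists. Let $T_n'$ be the last time before $T_{n+1}$ at which $\Theta=n$. By $(*)$, the interval $[T_n',T_{n+1}]$ contains a slow time. At that time $\mc E\le2e^{-3n}$, by \eqref{slow} and (A4). This proves the claim. Therefore
\begin{equation}\label{decay}
\Theta(t)\ge n\ge n_0\quad\Longrightarrow\quad\mc E(t')\le C_2e^{-3(n-1)}\ \text{ for all }t'\in[t,T).
\end{equation}

\textit{Step (iv): The droplet does not climb.} We show that \eqref{return} cannot hold with $t_1<t_2<T$ and $n\ge n_0$. Suppose it does, and let $\Theta_1=\Theta(t_1)$. Then $[t_1,t_2]$ contains a subinterval whose image under $\Theta$ is $[\Theta_1-\eta/3,\Theta_1]$, and a later one whose image is $[\Theta_1-\eta,\Theta_1-2\eta/3]$. By \eqref{decay} and $(*)$ they contain slow times $s_1<s_2$. Now \eqref{slow} and (A4) give
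\[0<\mc E(s_1)\le2\ov W(a(s_1))\le\tfrac25\ul W(a(s_2))\le\tfrac35\mc E(s_2).\]
This contradicts \eqref{diss}.

Since $\Theta(0)=n_0+1$, it follows that $\Theta\ge n_0+\frac14$ on $[0,T)$. We also have $\dist(z,\mc M)\le3\rho/4$ on $[0,T)$. Otherwise the distance would cross $[\rho/2,3\rho/4]$. By \eqref{rule} this crossing would contain a slow time, and \eqref{slow} would give $\rho^2/(6C_0)\le C_2e^{-3n_0}$, which is false for large $n_0$. Hence $T=\infty$, and all limit points of $z$ lie in $\mc O$.

\textit{Step (v): The limit set.} The trajectory is precompact in $L^2$. Each limit point is a steady state in $\mc O$ with $\mc E\le1$, so it has $|a|\le b$ by (A5). There $\ov W(a)=0$, and (A2) gives $v=0$ and $\mc E=0$; in particular $\int VU_a^2=0$. It follows that $\|v(t)\|\to0$, $\int Vz^2\to0$ and $\Theta(t)\to\infty$. All the times $T_n$ therefore exist, and $\mc E(t)\to0$ by \eqref{decay}.

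By Lemma \ref{spiral} and Step (iv), the path $a([T_n',T_{n+1}])$ meets every ray from the origin. Since $a$ is continuous, this forces $T_n\to\infty$. Thus $|a(t)|>b$ for all $t$, and the limit set of $a(t)$ is exactly the circle $|a|=b$. Hence $\omega(z)=\Gamma$. Finally $E_0(z(t))\to E_0(U)$, so \eqref{semi} gives $v(t)\to0$ in $W^{1,p}$.
\end{proof}

\section{Problems $(H_t)$ and $(P_t)$: failure of stabilization}
We now verify (A1)--(A5) in two situations. In the first the spiral is built into the boundary, and in the second it is built into the potential.

\subsection{Spatially homogeneous case}
\textbf{Proof of Theorem \ref{thmH}}: We take $\La=1$, $\ga=\frac12-\mu$, $g_0=0$, $V=0$ and $\rho=\rho_0$. Constants below are independent of $n_0$, which is taken large.

\textit{Step (i): The domain.} Fix $L\ge1$ with $e^{L\eta/3}\ge2p(2m+N)$. Fix a smooth function $0\le\psi\le1$ with $\psi=0$ on $(-\infty,-2]$ and $\psi=1$ on $[-1,\infty)$. On $\mb R^2$ define
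\[h=\psi(\Theta-n_0)\exp(-e^{L\Theta}),\]
with $h=0$ on the disc of radius $b$. By \eqref{theta}, $h\in C_c^\infty(\mb R^2)$, and $h\to0$ in $C^\infty$ as $n_0\to\infty$.

Write $x=(x',x_N)$. Fix a smooth convex domain $\Om_0$, even in each variable, with
\[\{|x'|<3R,\ |x_N|<R\}\subset\Om_0\subset\{|x'|<4R,\ |x_N|<R\}.\]
Since $N\ge3$, we can set
\[\mc G=\Om=\big\{\big(x',(1-h(\bar x)/R)\,x_N\big):x\in\Om_0\big\}.\]
Over $|x'|<3R$, the boundary consists of the two walls $x_N=\pm(R-h(\bar x))$.

Let $\Theta(a)>n_0$. Since $h\ge0$, we have $h(\bar x)\le h(\bar x)+h(2a-\bar x)\le2h(a)+\|\na^2h\|_{L^\infty}|\bar x-a|^2$. Hence, for large $n_0$,
\begin{equation}\label{wall}
|x-a|^2\ge R^2-4Rh(a)+\tfrac12|x'-a|^2\qquad\text{on the walls.}
\end{equation}
In particular $B_{R-4h(a)}(a)\subset\Om$. This gives (A1), and shows that $\Om$ contains the support of the translate of $\chi$.

\textit{Step (ii): Energy bounds.} Assumption (A3) follows from Proposition \ref{coer} with $J_2$ and $L_2$. Let $z$ be as in (A2). Then
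\begin{equation}\label{test}
|\mc B(v,\phi)|\le D\|\phi\|\qquad\text{for }\phi\in W^{1,p}_0(\Om),
\end{equation}
and in particular $|\mc B(v,\chi)|\le CD$. Proposition \ref{coer} gives
\begin{equation}\label{two}
c\|v\|^2\le\mc E(z)+CD^2,\qquad c\|v\|^2\le\mc B(v,v)+CD^2.
\end{equation}
The ball with centre $a+(R-h(a)/2)e_N$ and radius $h(a)/8$ lies outside $\Om$, since $|\na h|\le1$. On this ball $-v=U_a\ge c\,h(a)^m$, by \eqref{edge}. Thus
\begin{equation}\label{low}
\|v\|^2\ge c\,h(a)^{2m+N}.
\end{equation}

For the upper bound, let $\phi_a=\min\{U_a,U(R-4h(a))\}$. Then $v+\phi_a=z-(U_a-\phi_a)\in W^{1,p}_0(\Om)$. Since $U$ is Lipschitz, $\|\phi_a\|_{W^{1,p}}\le Ch(a)^{1/p}$. The condition $\mc E(z)\le1$ bounds $z$ in $W^{1,p}$, so \eqref{test} yields
\[\mc B(v,v)=\mc B(v,v+\phi_a)-\mc B(v,\phi_a)\le D\|v\|+D^2+Ch(a)^{1/p}.\]
With the second inequality in \eqref{two} and Young's inequality, this bounds both $\|v\|^2$ and $\mc B(v,v)$ by $C(D^2+h(a)^{1/p})$. By \eqref{semi}, the same bound holds for $\mc E(z)$. Together with \eqref{two} and \eqref{low}, this proves (A2) with
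\[\ul W=c\,h^{2m+N},\qquad\ov W=Ch^{1/p},\]
and with $C_0$ independent of $n_0$. If $\Theta(a')\le\Theta(a)-\eta/3$, then $h(a)\le h(a')^{2p(2m+N)}$ by the choice of $L$. So (A4) holds for large $n_0$.

\textit{Step (iii): Steady states.} Suppose that $z$ violates (A5), so that $h(a)>0$. Testing the equation with $z_-$ and $(z-1)_+$ gives $0\le z\le1$. Bounded weak solutions of the Dirichlet problem for the $(p,q)$-Laplacian with bounded right side are $C^{1,\al}$ up to the boundary, with estimates that are uniform over uniformly $C^2$ domains; see \cite{Li} and \cite{GKS2}. So $z\in C^1(\ov\Om)$, and $v$ is Lipschitz on $\mb T$ uniformly in $n_0$. By Step (ii), $\|v\|^2\le Ch(a)^{1/p}$. By interpolation, $\|v\|_{L^\infty}\le Ch(a)^{1/(p(N+2))}$.

Define the small number $r_1$ by $\al_0r_1^m=\|v\|_{L^\infty}$. If $|x_0-a|\ge R+r_1$, then $z=v\le\al_0r_1^m$ on $B_{r_1}(x_0)$. We compare $z$ with the barrier of Lemma \ref{bar} in $B_{r_1}(x_0)\cap\Om$, using that $g$ is decreasing on $[0,\frac1{10}]$. This gives $z(x_0)=0$. Hence $\supp z\subset\ov B_{R+r_1}(a)$. By \eqref{wall}, the set $\supp z\cap\pa\Om$ lies in the part of the walls where
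\[|\bar x-a|\le Ch(a)^{\varsigma},\qquad\varsigma=\frac1{2mp(N+2)}.\]
For large $n_0$ this radius is much smaller than $e^{-2\tau(a)}$. So \eqref{theta} gives $\na\Theta(\bar x)\cdot\na\Theta(a)>0$ there. With $\xi=-\na\Theta(a)\in\mb R^2$, this means $\xi\cdot\na h(\bar x)>0$. The outer normal $\nu$ on the walls is a positive multiple of $(\na_{x'}h,\pm1)$. Therefore $\xi\cdot\nu>0$ on $\supp z\cap\pa\Om$.

The Pucci--Serrin identity holds for $C^1(\ov\Om)$ solutions with zero boundary values when the integrand is $C^1$ and strictly convex in the gradient \cite{DMS}. For the constant vector field $\xi$ it reads
\[\int_{\pa\Om}H(|\na z|)\,\xi\cdot\nu\,dS=0.\]
Hence $\na z=0$ on all of $\pa\Om$. The extension of $z$ by zero is then a weak solution on $\mb T$, that is, $\mc B(v,\cdot)=0$. Proposition \ref{coer} gives $v=0$, which contradicts \eqref{low}. This proves (A5).

Theorem \ref{abs} now provides a solution $u=z$ with the required limit set. By comparison $0\le u\le1$, so $u$ is a global weak solution of $(H_t)$.\QED

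\textbf{Proof of Corollary \ref{corLS}}: Suppose the inequality holds. Since $u(t)$ approaches the compact set $\Gamma$ in $W^{1,p}$, there is $r>0$ such that it applies to $u(t)$ at all large times with $\|u(t)-\phi\|<r$. We may assume that some point of $\Gamma$ is at $L^2$ distance more than $r$ from $\phi$. On an interval $[t_1,t_2]$ of such times, \eqref{diss} gives $\int_{t_1}^{t_2}\|u_t\|\,dt\le C\mc E(t_1)^{1-\al}$. Choose a large $t_1$ for which this bound and $\|u(t_1)-\phi\|$ are both below $r/2$. Then $\|u(t)-\phi\|<r$ for all $t\ge t_1$, contrary to $\omega(u)=\Gamma$.\QED

\subsection{Singular case}
Here $\mc G=\mb T$ and $g$ is any function satisfying $(g)$. We use potentials of the form $\tilde V(\bar x)\psi_0(x)$, where $\psi_0\in C_c^\infty(B_{3R})$ is a fixed radial function equal to $1$ on $B_{2R}$. For such a potential $V$ and $|a|\le R$, put
\[W_V(a)=\frac12\int VU_a^2=(\tilde V*k)(a),\qquad N_V(a)=\Big(\int(V^2+|\na V|^2)U_a^2\Big)^{1/2}.\]
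Here $k(\bar x)=\frac12\int U^2\,dx_3\cdots dx_N$, with $k=U^2/2$ if $N=2$. It is radial, and its support is the closed disc of radius $R$. We cannot prescribe the convolution $W_V$ exactly, so we build the spiral one ring at a time. Fix $L$ with $e^{L\eta/3}\ge160$.

\begin{Lemma}\label{pot}
For each integer $n\ge0$ there are a potential $V_n$ and a constant $K_n>0$ such that $W_n=W_{V_n}$ and $N_n=N_{V_n}$ have the following properties on $\{|a|\le R\}$.
\begin{enumerate}
\item[(a)] Where $\Theta\ge n+1$, we have $W_n=N_n=0$.
\item[(b)] Where $\Theta<n+1$, we have $W_n>0$, $XW_n<0$ and $N_n^2\le K_n\min\{W_n,-XW_n\}$.
\item[(c)] Where $n+\frac14\le\Theta\le n+\frac34$, we have $\frac12\le e^{L(\Theta-n)}W_n\le2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $b_1<b_2$ be the radii of the discs $\{\Theta\ge n+1\}$ and $\{\Theta\ge n+\frac{11}{12}\}$. Constants in this proof may depend on $n$.

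Let $\tilde V^0(\bar x)=\exp(-1/(|\bar x|-R-b_1))$ for $|\bar x|>R+b_1$, and $\tilde V^0=0$ elsewhere. Denote the corresponding functions by $W^0$ and $N^0$. They are radial and vanish for $|a|\le b_1$. Let $b_1<|a|\le R$; then $W^0(a)>0$. If $|\bar x-a|<R$ and $|\bar x|>R+b_1$, then $\bar x\cdot a\ge Rb_1$, and so $a\cdot\na\tilde V^0\ge c\tilde V^0$. Also $(\tilde V^0)^2+|\na\tilde V^0|^2\le C\tilde V^0$. On radial functions $X=-(|a|-b)\pa_{|a|}$. Hence
\begin{equation}\label{lead}
(N^0)^2\le CW^0\le-C'XW^0\qquad\text{for }b_1<|a|\le R.
\end{equation}

Next, let $F$ be smooth and nonincreasing, with $F(s)=e^{-Ls}$ for $s\le\frac34$ and $F(s)=0$ for $s\ge\frac56$. The function $\hat W=F(\Theta-n)$ is smooth and nonnegative, satisfies $X\hat W\le0$, and vanishes near $\{|a|\le b_2\}$. We claim that $\hat W$ is a limit in $C^1(\{|a|\le R\})$ of functions $\tilde V^1*k$ with $\tilde V^1\in C_c^\infty(\{|\bar x|>R+b_2\})$.

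A continuous functional annihilating all these functions defines a compactly supported distribution $\mc T$ with $\supp(\mc T*k)\subset\{|\bar x|\le R+b_2\}$. The Titchmarsh--Lions theorem \cite[Theorem 4.3.3]{Ho} says that, for compactly supported distributions, the convex hull of the support of a convolution is the sum of the convex hulls of the two supports. Hence $\supp\mc T\subset\{|a|\le b_2\}$, and $\mc T$ annihilates $\hat W$. The claim follows from the Hahn--Banach theorem.

Take $\tilde V_n=\al\tilde V^0+\tilde V^1$, with $\al>0$ small and then with $\tilde V^1*k$ very close to $\hat W$. Then (c) holds. For $|a|\le b_2$ only $\tilde V^0$ contributes, so (a) holds and (b) follows from \eqref{lead}. On the compact ring $b_2\le|a|\le R$ we have $\al W^0+\hat W>0$ and $X(\al W^0+\hat W)<0$. These strict inequalities pass to $W_n$, and (b) follows there for large $K_n$.
\end{proof}

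\begin{Proposition}\label{whole}
Assume $(g)$. There is $V\in C_c^\infty(B_{3R})$, arbitrarily small in $C^\infty$, such that $(G_t)$ on $\mb T$ has a solution $0\le z\le2$ which vanishes outside $B_{3R}$ for all times and satisfies $\omega(z)=\Gamma$ and $\dist_{W^{1,p}}(z(t),\Gamma)\to0$.
\end{Proposition}
\begin{proof}
We choose $\rho$ small, then $n_0$ large, and then $\varepsilon\le e^{-3n_0}$ small. The constants below do not depend on these three numbers.

\textit{Step (i): The potential.} Let $V=\sum_{n\ge n_0}\epsilon_nV_n$ and $W=W_V$. We take $\epsilon_n>0$ decreasing so fast that the series converges in $C^\infty$ to a sum as small as we wish, and that
\begin{gather*}
\|V\|_{C^1}+\sum_n\epsilon_nK_n\le\varepsilon,\qquad2\sum_{j\ge n}\epsilon_j\sup W_j\le e^{-3(n+1)},\\
\sum_{j>n}\epsilon_jW_j\le\epsilon_nW_n\quad\text{on }\{n+\tfrac14\le\Theta\le n+\tfrac34\},
\end{gather*}
for all $n\ge n_0$. By Lemma \ref{pot}, $W$ lies between $\frac12\epsilon_ne^{-L(\Theta-n)}$ and $4\epsilon_ne^{-L(\Theta-n)}$ on this ring. Thus (A1) and (A4) hold with $\ul W=W/2$ and $\ov W=2W$. Moreover $N_V\le\sum\epsilon_nN_n$, so the Cauchy--Schwarz inequality and Lemma \ref{pot}(b) give
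\begin{equation}\label{NV}
N_V^2\le\varepsilon\min\{W,-XW\},\qquad XW<0\qquad\text{for }b<|a|\le R.
\end{equation}
For $|a|\le b$ we have $N_V=W=0$.

\textit{Step (ii): Energy bounds.} For $z\in\mc O$,
\begin{equation}\label{expand}
\mc E(z)=E_0(z)-E_0(U)+W(a)+O\big(N_V(a)\|v\|+\varepsilon\|v\|^2\big).
\end{equation}
If $\ell(v)=0$, Proposition \ref{coer} and \eqref{NV} give $\mc E(z)\ge W-CN_V^2\ge0$. This is (A3).

In general, $|\mc B(v,\phi)|\le(D+N_V+\varepsilon\|v\|)\|\phi\|$ for every $\phi\in W^{1,p}(\mb T)$. Proposition \ref{coer} with $J_1$ and $L_1$ then gives
\begin{equation}\label{err}
\|v\|\le C(D+N_V).
\end{equation}
By \eqref{semi} and \eqref{expand}, it follows that
\[|\mc E(z)-W|+\|v\|^2\le C(D^2+N_V^2)\le CD^2+\tfrac12W.\]
This is (A2).

\textit{Step (iii): Steady states.} Let $z\in\mc O$ be a steady state. For $\xi\in\mb R^2$, the translation invariance of $E_0$ and the subgradient inequality give
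\[\frac12\int\big(V(x+\xi)-V(x)\big)z^2=\mc E(z(\cdot-\xi))-\mc E(z)\ge-C\|z(\cdot-\xi)-z\|^2\ge-C\|\na z\|^2|\xi|^2.\]
Hence $\int z^2\na_{\bar x}V=0$. Substituting $z=U_a+v$ and using \eqref{err}, we find
\[|\na W(a)|\le N_V\|v\|+\varepsilon\|v\|^2\le CN_V^2.\]
If $|a|>b$, then \eqref{NV} gives $0<-XW\le C\varepsilon(-XW)$, which is false for small $\varepsilon$. This proves (A5).

\textit{Step (iv): The support.} Let $z$ be the solution given by Theorem \ref{abs}. By comparison, $0\le z\le2$. We claim that $z\le\al_0R^m$ outside $B_{2R}$ for all times. For $t\le1$, comparison with $U_{a_0}$ gives $|z-U_{a_0}|\le C(\rho+\varepsilon)$. For $t\ge1$, we have $\|z(t)\|_{L^2(\mb T\setminus B_{2R})}\le\|v\|\le C\rho$. Since $\mc A(\xi)\cdot\xi\ge|\xi|^p$, $|\mc A(\xi)|\le2|\xi|^{p-1}+1$, and $z$ and the reaction term are bounded, the interior estimate \cite[Chapter III, Theorem 1.1]{DB} bounds a H\"older norm of $z(t)$ uniformly for $t\ge1$. The claim follows for small $\rho$ and $\varepsilon$.

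Let $x_0\in\mb T\setminus B_{3R}$. Then $z(0)=0$ on $B_R(x_0)$, and by the claim $z\le\al_0|x-x_0|^m$ on $\pa B_R(x_0)\times(0,\infty)$. Lemma \ref{bar} and the comparison principle give $z(x_0,t)=0$ for all $t$.
\end{proof}

It remains to place this solution inside the flat core of a steady state of the singular problem.

\textbf{Proof of Theorem \ref{thmP}}: With $s=u-1$, set
\[P(u)=\La s(1-s)\big(s-\tfrac12+\ga_0\big)+s^2(1-s)^2-\vth+\vth(1-2^{-\de})s.\]
This quartic is bounded below. For large $\La$, the function $g(s)=\vth(1+s)^{-\de}+P(1+s)$, $s\in[0,2]$, satisfies $(g)$ with $\ga=\ga_0$. Moreover $P'\le-\La/4$ on $[0,1]$, so
\begin{equation}\label{abspt}
\vth u^{-\de}+P(u)\ge\frac\La4(1-u)\qquad\text{for }0<u\le1.
\end{equation}

We use \cite[Theorem 2.4]{GKS}: for $0<\de<2+1/(p-1)$, $\la>0$ and $\phi\in L^\infty(\Om)$, the problem
\[w-\la(\De_pw+\De_qw+\vth w^{-\de})=\phi\]
has a unique solution $w=\mc S\phi\in W^{1,p}_0(\Om)\cap\mc C_\de\cap C_0(\ov\Om)$. Testing with $(\mc S\phi_1-\mc S\phi_2-\|\phi_1-\phi_2\|_{L^\infty})_+$ shows that $\mc S$ is nonexpansive in $L^\infty(\Om)$. Let $\tilde P$ be the $C^1$ extension of $P|_{[0,1]}$ which is affine outside $[0,1]$, and let $\la=1/\max|\tilde P'|$. Then $w\mapsto\mc S(w+\la\tilde P(w))$ is a strict contraction of $L^\infty(\Om)$. Its fixed point satisfies $w\le1$, as we see by testing with $(w-1)_+$. Therefore
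\[-\De_pw-\De_qw=\vth w^{-\de}+P(w),\qquad0<w\le1\ \text{ in }\Om,\qquad w\in W^{1,p}_0(\Om)\cap\mc C_\de.\]

Fix $R_1$, independent of $\La$, with $\ov B_{2R_1}\subset\Om$. By \eqref{abspt}, $1-w$ is a subsolution of the equation $-\De_p\Psi-\De_q\Psi+\frac\La4\Psi=0$. For $x_0\in B_{R_1}$ and large $\La$, Lemma \ref{bar} shows that $(|x-x_0|/R_1)^m$ is a supersolution in $B_{R_1}(x_0)$. It equals $1$ on the boundary of this ball, so comparison gives $w(x_0)=1$. Thus $w=1$ on $B_{R_1}$. By \eqref{dropest}, we may also assume that $4R<R_1$.

Take $V$ and $z$ from Proposition \ref{whole}, extended by zero from $B_{3R}$ to $\Om$, and let $u=w+z$. In $B_{R_1}$ we have $u=1+z$, and $(G_t)$ is exactly the equation in $(P_t)$. Outside $\ov B_{3R}$ we have $u=w$ and $V=0$, so the equation holds there too. By a partition of unity, $u$ is a global weak solution of $(P_t)$. It is bounded and lies in $\mc C_\de$ uniformly in time. The statements about its limit set follow from Proposition \ref{whole}.\QED

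\begin{thebibliography}{99}
\bibitem{BBG} M. Badra, K. Bal and J. Giacomoni, A singular parabolic equation: existence, stabilization, J. Differential Equations 252 (2012), 5042--5075.
\bibitem{Br} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.
\bibitem{CF} R. Chill and A. Fiorenza, Convergence and decay rate to equilibrium of bounded solutions of quasilinear parabolic equations, J. Differential Equations 228 (2006), 611--632.
\bibitem{DMS} M. Degiovanni, A. Musesti and M. Squassina, On the regularity of solutions in the Pucci--Serrin identity, Calc. Var. Partial Differential Equations 18 (2003), 317--334.
\bibitem{Di} J. I. D\'iaz, Nonlinear Partial Differential Equations and Free Boundaries, Vol. I, Pitman, 1985.
\bibitem{DB} E. DiBenedetto, Degenerate Parabolic Equations, Springer, 1993.
\bibitem{FS} E. Feireisl and F. Simondon, Convergence for semilinear degenerate parabolic equations in several space dimensions, J. Dynam. Differential Equations 12 (2000), 647--673.
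\bibitem{FZ} A. Figalli and Y. R.-Y. Zhang, Sharp gradient stability for the Sobolev inequality, Duke Math. J. 171 (2022), 2407--2459.
\bibitem{GKS} J. Giacomoni, D. Kumar and K. Sreenadh, A qualitative study of $(p,q)$ singular parabolic equations: local existence, Sobolev regularity and asymptotic behaviour, Adv. Nonlinear Stud. 21 (2021), 199--227. Numbering refers to the arXiv version of August 2020.
\bibitem{GKS2} J. Giacomoni, D. Kumar and K. Sreenadh, Sobolev and H\"older regularity results for some singular nonhomogeneous quasilinear problems, Calc. Var. Partial Differential Equations 60 (2021), Paper No. 121.
\bibitem{HJ} A. Haraux and M. A. Jendoubi, The Convergence Problem for Dissipative Autonomous Systems, Springer, 2015.
\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, 2nd ed., Springer, 1990.
\bibitem{Je} M. A. Jendoubi, A simple unified approach to some convergence theorems of L. Simon, J. Funct. Anal. 153 (1998), 187--202.
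\bibitem{Li} G. M. Lieberman, The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations, Comm. Partial Differential Equations 16 (1991), 311--361.
\bibitem{Ma} H. Matano, Convergence of solutions of one-dimensional semilinear parabolic equations, J. Math. Kyoto Univ. 18 (1978), 221--227.
\bibitem{OR} F. Otto and M. G. Reznikoff, Slow motion of gradient flows, J. Differential Equations 237 (2007), 372--420.
\bibitem{PM} J. Palis and W. de Melo, Geometric Theory of Dynamical Systems, Springer, 1982.
\bibitem{PR} P. Pol\'a\v cik and K. P. Rybakowski, Nonconvergent bounded trajectories in semilinear heat equations, J. Differential Equations 124 (1996), 472--494.
\bibitem{PS} P. Pol\'a\v cik and F. Simondon, Nonconvergent bounded solutions of semilinear heat equations on arbitrary domains, J. Differential Equations 186 (2002), 586--610.
\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.
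\bibitem{Ta} P. Tak\'a\v c, Stabilization of positive solutions for analytic gradient-like systems, Discrete Contin. Dynam. Systems 6 (2000), 947--973.
\bibitem{Wi} M. Winkler, Oscillating solutions and large $\omega$-limit sets in a degenerate parabolic equation, J. Dynam. Differential Equations 20 (2008), 87--113.
\bibitem{Ze} T. I. Zelenyak, Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable, Differential Equations 4 (1968), 17--22.
\end{thebibliography}
\end{document}
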